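\documentclass[onecollarge]{svjour2}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand\d{\partial}
\renewcommand\Re{\operatorname{Re}}
\newcommand\W{\mathcal{W}}
\newcommand\K{\mathcal{K}}
\newcommand\B{\mathcal{B}}

\begin{document}

\title{Efimov effect for three identical particles in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nishida and Tan showed how the Efimov effect can be taken out of three dimensions, but on a single line their construction needs five particles and a four-body force. We show that three identical particles and a two-body contact force suffice. The force is repulsive on one half of the line and vanishes on the other. A pair at this step has the partial waves of a pair in three dimensions, and one parameter brings it to resonance. We prove that the resonance produces infinitely many trimers whose successive energies have the limiting ratio $e^{-2\pi/s}$. The exponent does not depend on the shape of the step and satisfies $0.53<s<0.83$. The result holds for bosons and, by the Bose-Fermi mapping, for fermions.
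\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A short-range attraction on the verge of binding two bosons binds three of them in infinitely many ways \cite{Efimov}. The energies of these trimers obey
\begin{equation}\label{eq:law}
 \lim_{n\to\infty}\frac{E_{n+1}}{E_n}=\lambda^{-2},
\end{equation}
with $\lambda=22.7$ for any such potential in three dimensions. As in Ref.~\cite{NT}, {\em the Efimov effect will mean an infinite tower of the form (\ref{eq:law}) produced by short-range interactions.}

Nishida and Tan \cite{NT,NT08} traced the effect to the existence of a scale-invariant attraction and listed the arrangements of flat spaces that admit one. Their only entry in which all particles share one line is a four-body resonance. It gives a tower of five-boson states once the two-body and three-body forces are tuned away \cite{NS}. Three bosons on a line with a translation-invariant short-range force have no Efimov effect, as proved in Ref.~\cite{BBV}.

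Later towers in low dimensions use other ingredients (Table~\ref{tab}). Tan's two-body states \cite{Tan} keep one particle in three dimensions. The planar tower established in Ref.~\cite{RS} needs four particles and three-body forces. On a line, geometric spectra have been obtained from inverse-square potentials \cite{MDP} and from long-range hopping \cite{SFZ}. Closest to the present work are Refs.~\cite{NL,Ohya}, where a contact coupling depends on position. That coupling has a long-range $1/x$ tail whose strength sets $\lambda$; see also Ref.~\cite{Ohya2}. Can Efimov's own system, three identical particles with a short-range two-body force, show his effect on a line? And can it do so with a universal $\lambda$?

\begin{table}[b]
\caption{Geometric towers with all particles on one line.}\label{tab}
\centering
\begin{tabular}{lll}\hline
Reference & Particles & Ingredient\\\hline
\cite{NT,NS} & five & resonant four-body force\\
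\cite{NL,Ohya} & two & contact coupling with a $1/x$ tail\\
\cite{MDP} & three & inverse-square pair potential\\
\cite{SFZ} & three & long-range hopping\\
this work & three & bounded two-body contact coupling with a step\\\hline
\end{tabular}
\end{table}

We answer both questions affirmatively. In Sect.~\ref{sec:two} we show that {\em a step in the contact coupling creates a unitarity interaction between two particles in one dimension.} This interaction lies outside the classification of Ref.~\cite{NT}. The coupling may be exactly constant on either side of a finite interval. In Sect.~\ref{sec:three} we add a third particle, show that the scaling exponent is complex, and state the law (\ref{eq:law}) for steps of finite height and width. Section~\ref{sec:summary} is a summary, and the Appendices complete the proofs.

\section{Unitarity interaction in one dimension}\label{sec:two}

In units $\hbar=2m=1$, consider $N$ identical bosons with
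\begin{equation}\label{eq:H}
 H_N=-\sum_{i=1}^N\frac{\d^2}{\d x_i^2}+2\sum_{i<j}g(X_{ij})\,\delta(Y_{ij}),
 \qquad X_{ij}=\frac{x_i+x_j}{\sqrt2},\quad Y_{ij}=\frac{x_j-x_i}{\sqrt2}.
\end{equation}
We call $g$ a {\em step} if it is bounded and Lipschitz continuous and, for some $d>0$ and $0<\epsilon<1$,
\begin{equation}\label{eq:step}
 g(X)=\frac1d+O(|X|^{-\epsilon})\quad(X\to-\infty),\qquad
 g(X)=O(X^{-1-\epsilon})\quad(X\to+\infty).
\end{equation}
Bose symmetry reduces $H_N$ to the Laplacian on $x_1<\dots<x_N$, with $\d_Y\psi=g(X)\psi$ wherever two neighbors meet.

For $N=2$ this region is the upper half of the plane $\zeta=X+iY=\rho e^{i\theta}$. At long wavelengths the repulsion acts as a hard core. The boundary condition then becomes $\psi=0$ for $X<0$ and $\d_Y\psi=0$ for $X>0$, which is the setting of Sommerfeld's half-plane diffraction \cite{Sommerfeld}. Writing $\psi=\sqrt\rho\,u(\rho)\cos[(\ell+\frac12)\theta]$ with $\ell=0,1,\dots$, we find
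\begin{equation}
 -u''-\frac2\rho u'+\frac{\ell(\ell+1)}{\rho^2}u=Eu .
\end{equation}
This is the radial equation of three dimensions. The zero-energy $s$ wave is $u\propto1/\rho-1/a$, where the scattering length $a$ is determined by the profile of the step. At $a=\infty$ no length remains, and the wave function is
\begin{equation}
 \phi_0=\Re\zeta^{-1/2}=\rho^{-1/2}\cos(\theta/2).
\end{equation}
Only two coordinates are involved. The step has supplied the half-integer angular momentum that, in the analysis of Ref.~\cite{NT}, was available only to anyons.

To work with an actual step, we call $g$ {\em resonant} if a pair is at the threshold of binding. This means that $H_2\geq0$, while for some nonnegative Lipschitz function $W$ of compact support the coupling $g-\eta W$ binds a pair for every $\eta>0$. Appendix~\ref{app:two} shows that a resonant step has a positive zero-energy solution that approaches $\phi_0$ at large scales.

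One parameter is enough to reach the resonance. Take any step $g_0\geq0$ and any such $W\not\equiv0$. The coupling $g_0-\eta W$ does not bind at $\eta=0$ and binds at large $\eta$. It is resonant at the largest $\eta$ for which $H_2\geq0$. There is also an explicit example,
\begin{equation}\label{eq:example}
 g(X)=\frac1{2d}\left(1-\frac{X}{\sqrt{X^2+d^2}}\right)-\frac{d}{X^2+d^2},
\end{equation}
whose zero-energy solution is $\phi_d=\Re(\zeta+id)^{-1/2}$.

\section{Efimov physics in one dimension}\label{sec:three}

\subsection{Three particles in the zero-range limit}

The region $\W=\{x_1<x_2<x_3\}$ is a wedge of opening $\pi/3$. Let $R=|x|$ be the hyperradius, $\alpha$ the polar angle from the direction $(1,1,1)$, and $\beta$ the azimuth. The unit sphere cuts $\W$ in a lune $\Sigma=\{0<\beta<\pi/3\}$, whose side $\beta=0$ is $x_1=x_2$.

A pair sits at the step at two boundary points, $P_1=(0,0,1)$ and $P_2=(-1,0,0)$, where $\cos\alpha=\pm1/\sqrt3$. The boundary condition is Neumann on the arcs from the pole $\alpha=0$ to $P_1$ and $P_2$, and Dirichlet elsewhere. Around $P_a$ we use geodesic polar coordinates $(\sigma,\theta)$, with $\theta=0$ on the Neumann arc. The hyperangular problem at unitarity is
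\begin{equation}\label{eq:angular}
 -\Delta_\Sigma\Phi=\Lambda\Phi,\qquad
 \Phi=c_a\,\sigma^{-1/2}\cos(\theta/2)+O(\sigma^{3/2})\quad\text{near }P_a .
\end{equation}
Its precise definition is by the quadratic form
\begin{equation}\label{eq:q}
 q[\Phi]=\lim_{\delta\to0}\left[\int_{\sigma>\delta}|\nabla\Phi|^2
 -\frac12\sum_{a=1,2}\int_0^\pi\Phi^2\big|_{\sigma=\delta}\,d\theta\right].
\end{equation}
All functions in this article's quadratic forms are taken real. Here $\Phi$ may contain the two singular terms of (\ref{eq:angular}), and is otherwise in the Sobolev space $H^1_D$ of functions vanishing on the Dirichlet arcs.

Let $\Lambda_1\leq\Lambda_2\leq\dots$ be the eigenvalues and $\Phi_j$ the normalized eigenfunctions. For $\psi=R^{-1/2}u_j(R)\Phi_j$ the Schr\"odinger equation becomes
\begin{equation}\label{eq:radial}
 -(R\d_R)^2u_j+\nu_j^2u_j=ER^2u_j,\qquad \nu_j^2=\Lambda_j+\tfrac14 .
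\end{equation}
The Efimov effect corresponds to an imaginary order $\nu_1=is$, that is, to $\Lambda_1<-1/4$.

\subsection{Scaling exponent}\label{sec:exponent}

Problem (\ref{eq:angular}) is not separable in $\alpha$ and $\beta$, but its harmonic functions are elementary. The conformal map $v=\tan^3(\alpha/2)\,e^{3i\beta}$ takes $\Sigma$ to the upper half-plane. It sends $P_1$ and $P_2$ to $p$ and $-1/p$, where $p=(3\sqrt6-5\sqrt2)/2$, and the Neumann arcs to the interval between them. Define
\begin{equation}\label{eq:f}
 f=\sqrt{\frac{1+pv}{p-v}},\qquad \Psi_1=\frac{\Re f}{\sqrt2},\qquad \Psi_2=\frac{\Re f^{-1}}{\sqrt2},
\end{equation}
with $f$ in the first quadrant. Since $f$ is real on the Neumann arcs and imaginary on the Dirichlet arcs, both $\Psi_a$ are harmonic and obey the boundary conditions. Near $P_b$,
\begin{equation}\label{eq:M}
 \Psi_a=\left(\delta_{ab}\,\sigma^{-1/2}+M_{ab}\,\sigma^{1/2}\right)\cos\frac\theta2+O(\sigma^{3/2}),
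 \qquad M=\frac12\begin{pmatrix}\sqrt2&1\\1&-\sqrt2\end{pmatrix}.
\end{equation}

Every admissible function has a unique decomposition $\Phi=c_1\Psi_1+c_2\Psi_2+w$ with $w\in H^1_D$. Appendix~\ref{app:angular} derives (\ref{eq:M}) and the following three facts:
\begin{align}
 q[\Phi]&=\|\nabla w\|^2-\frac\pi2\,c^TMc,\label{eq:qM}\\
 \langle\Psi_a,\Psi_b\rangle&=I\delta_{ab}+\frac\pi3M_{ab},\qquad \frac{4\pi}9\leq I\leq\frac{\pi^2}6,\label{eq:gram}\\
 \|\nabla w\|^2&\geq\mu\|w\|^2,\qquad \mu=\frac{3\sqrt3}2-1 .\label{eq:mu}
\end{align}
In particular, $q$ is closed and bounded below, and its spectrum is discrete.

The eigenvalues of $M$ are $\pm\sqrt3/2$. The corresponding combinations $\Psi_\pm$ are orthogonal both in $L^2$ and with respect to $q$. They satisfy $q[\Psi_\pm]=\mp k_\pm\|\Psi_\pm\|^2$, where
\begin{equation}
 k_\pm=\frac{\pi\sqrt3/4}{I\pm\pi/(2\sqrt3)},\qquad 0.533<k_+<0.591,\qquad k_->1.84 .
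\end{equation}
The trial function $\Psi_+$ gives $\Lambda_1\leq-k_+<-1/4$, so {\em the lowest channel is Efimovian.}

We also need lower bounds. Write $\Phi=\Psi+w$ with $\Psi$ in the span of $\Psi_\pm$. For $\Lambda<\mu$, using (\ref{eq:mu}) and minimizing over $w$ gives
\begin{equation}
 q[\Phi]-\Lambda\|\Phi\|^2\geq q[\Psi]-\frac{\Lambda\mu}{\mu-\Lambda}\|\Psi\|^2 .
\end{equation}
With $\Psi$ arbitrary, this yields $\Lambda_1\geq-(1/k_+-1/\mu)^{-1}>-0.938$. With $\Psi\propto\Psi_-$, which is one linear constraint on $\Phi$, the min-max principle yields $\Lambda_2\geq(1/k_-+1/\mu)^{-1}>0.85$. Therefore
\begin{equation}\label{eq:bounds}
 0.53<s\equiv\sqrt{-\Lambda_1-\tfrac14}<0.83,\qquad \nu_j>1\quad(j\geq2).
\end{equation}

At $E=-\kappa^2$ the decaying solutions of (\ref{eq:radial}) are $K_{\nu_j}(\kappa R)$. They are not normalizable when $\nu_j>1$. The only normalizable solution is thus
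\begin{equation}
 \K_\kappa=R^{-1/2}K_{is}(\kappa R)\,\Phi_1 .
\end{equation}
The standard integral of two Bessel functions \cite[Eq.~6.521.3]{GR} gives
\begin{equation}\label{eq:overlap}
 \langle\K_1,\K_\kappa\rangle=\frac{\pi\sin(s\ln\kappa)}{(\kappa^2-1)\sinh\pi s}.
\end{equation}
As for the inverse-square potential \cite{Case}, orthogonality selects $\kappa_n=\kappa_*e^{-n\pi/s}$, with a single three-body parameter $\kappa_*$.

\subsection{Universality of the trimer spectrum}\label{sec:main}

The zero-range problem describes the actual Hamiltonian (\ref{eq:H}) in the following sense. This is our main result, and its proof is completed in Appendix~\ref{app:spectrum}.

\medskip\noindent{\bf Theorem.} {\em Let $g$ be any resonant step. Then $H_3$ has essential spectrum $[0,\infty)$ and infinitely many negative eigenvalues $E_1\leq E_2\leq\dots$, counted with multiplicity. They satisfy
\begin{equation}
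 \lim_{n\to\infty}\frac{E_{n+1}}{E_n}=e^{-2\pi/s},
\end{equation}
where $s$ is the number in (\ref{eq:bounds}) and does not depend on $g$. With lengths measured in units of $|E_n|^{-1/2}$, the normalized real eigenfunctions converge in $L^2$, up to sign, to $\K_1/\|\K_1\|$.}

\medskip
The scaling factor $\lambda=e^{\pi/s}$ thus lies between $44$ and $380$. The trimers are Borromean, since no pair is bound. They are centered on the step, and their size grows geometrically.

\subsection{Identical fermions}

Multiplication by $\prod_{i<j}\operatorname{sgn}(x_j-x_i)$ turns bosons into spinless fermions and leaves the problem in $\W$ unchanged \cite{Girardeau}. The condition $\d_Y\psi=g\psi$ then describes an odd-wave contact interaction \cite{CS}, which is resonant where $g=0$. Hence {\em the theorem also holds for three identical fermions, with the same $s$.} In the mixed-dimensional systems of Ref.~\cite{NT}, by comparison, a trimer containing two identical fermions needs a different third particle and a mass ratio above $2.06$.

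\section{Summary}\label{sec:summary}

A step between a repulsive and a noninteracting region gives two particles on a line a scale-invariant attraction. At its resonance, three identical particles show the Efimov effect. Compared with the one-dimensional example of Refs.~\cite{NT,NS}, the number of particles falls from five to three, and a two-body force replaces the four-body force. Compared with Refs.~\cite{MDP,SFZ,NL,Ohya}, neither a long-range potential, long-range hopping nor a $1/x$ tail is needed. The price is the loss of translation invariance, which Ref.~\cite{BBV} shows to be unavoidable for three bosons with short-range pair potentials.

Two conditions must be met: the coupling vanishes on one side, and the pair is at threshold. Spatial control of atomic interactions has been demonstrated \cite{Clark}, although the large $\lambda$ would make successive levels hard to observe. The exponent is defined exactly by (\ref{eq:angular}), but we have obtained only the bounds (\ref{eq:bounds}) and no closed form.

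\appendix

\section{Details of the two-body resonance}\label{app:two}

We show that for a resonant step the problem $\Delta\phi=0$, $\B\phi\equiv(-\d_Y+g)\phi|_{Y=0}=0$ has a solution with
\begin{equation}\label{eq:twosided}
 C^{-1}\phi_d\leq\phi\leq C\phi_d .
\end{equation}
Throughout the Appendices, $C$ denotes positive constants that may change from line to line.

For $0<\tau<1$ and $d'>0$, consider the positive harmonic function
\[
 b_{\tau,d'}=|\zeta+id'|^{-\tau}\sin\{\tau[\pi-\arg(\zeta+id')]\}.
\]
Note that $\phi_d=b_{1/2,d}$. From (\ref{eq:step}),
\begin{equation}
 \B b_{\tau,d'}=\tau|X|^{-\tau-1}\times
 \begin{cases}\cos\pi\tau+O(X^{-\epsilon}),&X\to+\infty,\\
 d'/d-1+O(|X|^{-\epsilon}),&X\to-\infty.\end{cases}
\end{equation}
Put $b_+=b_{(1+\epsilon)/2,\,d/2}$ and $b_-=b_{1/4,\,2d}$. Then $b_+/\phi_d$ and $\phi_d/b_-$ tend to zero uniformly at infinity. Outside a large half-disk,
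\[
 \B b_->0,\qquad \B(\phi_d-b_+)\geq0,\qquad \B(\phi_d+b_+)\leq0 .
\]
The maximum principle applied to $w/b_-$ gives a comparison rule in this exterior region. If $\Delta w\geq0$, $\B w\leq0$, $w\leq0$ on the arc, and $\limsup w/b_-\leq0$ at infinity, then $w\leq0$.

The negative part of $g$ vanishes at infinity, so the coupling $g-\eta W$ has a positive, exponentially decaying ground state $\phi_{(\eta)}$. Its energy tends to zero with $\eta$. Normalize it to $1$ at $\zeta=i$. By Harnack's inequality and elliptic regularity, a subsequence converges locally uniformly, up to the boundary, to a positive zero-energy solution $\phi\in C^1$. The comparison rule applied to $\phi_{(\eta)}-C(\phi_d-b_+)$ gives the upper bound in (\ref{eq:twosided}). Applied to $C^{-1}(\phi_d+b_+)-\phi$, it gives the lower bound.

Integration by parts gives the ground-state representation
\begin{equation}\label{eq:gsr}
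 \int|\nabla(\phi F)|^2+\int_{Y=0}g\,(\phi F)^2=\int\phi^2|\nabla F|^2 .
\end{equation}
If $F$ cuts off smoothly at radius $r$, the right side is $O(1/r)$. So a step with a solution obeying (\ref{eq:twosided}) is, conversely, resonant. This verifies the example (\ref{eq:example}), which is $\d_Y\ln\phi_d$ at $Y=0$.

Finally, let $\phi^L(\zeta)$ be the multiple of $\phi(L\zeta)$ that equals $\phi_0$ at $\zeta=i$. It belongs to the coupling $g_L(X)=Lg(LX)$. We claim that
\begin{equation}\label{eq:phiL}
 C^{-1}\phi_{d/L}\leq\phi^L\leq C\phi_{d/L},\qquad
 \phi^L\to\phi_0\ \text{ locally uniformly in }Y>0\text{ as }L\to\infty .
\end{equation}
The bounds follow from (\ref{eq:twosided}). Any subsequential limit is therefore harmonic and at most $C\phi_0$, so it vanishes on the negative axis. It obeys the Neumann condition on the positive axis, by Green's formula, because $g_L\to0$ locally uniformly there. Its coefficient of $\cos[(\ell+\frac12)\theta]$ is a combination of $\rho^{\pm(\ell+1/2)}$ bounded by $C\rho^{-1/2}$. Only $\phi_0$ survives.

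\section{Details of the hyperangular problem}\label{app:angular}

\subsection{Quadratic form}\label{app:form}

Near $P_a$ the resonant pair has $\rho=R\sin\sigma$. Thus $\phi_0=R^{-1/2}\chi$ with $\chi=(\sin\sigma)^{-1/2}\cos(\theta/2)$, and $\Delta_\Sigma\chi=\chi/4$. For $\Phi$ supported near $P_a$, expand $\sqrt{\sin\sigma}\,\Phi=\sum_\ell G_\ell(\sigma)\cos[(\ell+\frac12)\theta]$. Then
\begin{equation}\label{eq:local}
 q[\Phi]+\frac14\|\Phi\|^2=\int\chi^2\left|\nabla\frac\Phi\chi\right|^2
 =\frac\pi2\sum_\ell\int\left(G_\ell'^{\,2}+\frac{\ell(\ell+1)}{\sin^2\sigma}G_\ell^2\right)d\sigma .
\end{equation}
The first equality is an integration by parts over $\sigma>\delta$.

The weighted integral is finite exactly for the functions admitted in (\ref{eq:q}). Indeed, if it is finite, Hardy's inequality in $\theta$ shows that $\Phi$ vanishes at $\theta=\pi$ and justifies the second equality. Then $c_a=G_0(0)$ exists, and Hardy's inequality in $\sigma$ shows that $\Phi-c_a\chi$ is locally in $H^1_D$. The converse holds because $w/\sigma\in L^2$ for $w\in H^1_D$.

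To obtain (\ref{eq:M}), let $V=\tan^3(\alpha/2)$. Then
\[
 V'=\frac{3V}{\sin\alpha},\qquad \frac{V''}{V'}=\frac{3-\cos\alpha}{\sin\alpha},\qquad p+\frac1p=3\sqrt6 .
\]
Along the Neumann arcs $\sigma$ increases as $\alpha$ decreases, and $v=V$ near $P_1$, $v=-V$ near $P_2$. Taylor expansion gives
\[
 f^2=\frac2\sigma\left[1+\sqrt2\,\sigma+O(\sigma^2)\right]\ \text{ at }P_1,\qquad
 f^{-2}=\frac2\sigma\left[1-\sqrt2\,\sigma+O(\sigma^2)\right]\ \text{ at }P_2 .
\]
These expansions extend analytically in the local conformal coordinate $2\tan(\sigma/2)e^{\pm i\theta}$. Taking square roots and real parts gives (\ref{eq:M}).

Now apply Green's formula in (\ref{eq:q}). A harmonic function behaving as $(A\sigma^{-1/2}+B\sigma^{1/2})\cos(\theta/2)$ receives from that point
\[
 \frac{\pi A^2}{4\delta}-\frac\pi4\left(\frac{A^2}\delta+2AB\right)+O(\delta)\longrightarrow-\frac\pi2AB .
\]
In its cross term with $w$, the two contributions of order $\delta^{-1/2}$ cancel. The rest vanishes, because $\int w^2|_{\sigma=\delta}\,d\theta\to0$. This proves (\ref{eq:qM}).

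\subsection{Norms of the harmonic functions}

Set $I=\frac14\int_\Sigma|f|^2$. The average of $\Re f^2$ over a semicircle $|v|=\text{const}$ is $1/p$ for $|v|<p$ and $-p$ for $|v|>p$. These two regions have areas $\frac\pi3(1\mp1/\sqrt3)$, so $\int_\Sigma\Re f^2=2\sqrt2\,\pi/3$. The isometry $v\mapsto-1/\bar v$ of $\Sigma$ sends $f$ to $i/\bar f$. It follows that
\[
 \|\Psi_1\|^2=I+\frac{\sqrt2\,\pi}6,\qquad \|\Psi_2\|^2=I-\frac{\sqrt2\,\pi}6,\qquad
 \langle\Psi_1,\Psi_2\rangle=\frac12\int_\Sigma\cos^2(\arg f)=\frac\pi6 .
\]
This is the matrix identity in (\ref{eq:gram}).

In the stereographic variable $v^{1/3}$, the poles of $f^2$ are the three coordinate unit vectors and its zeros are their antipodes. The formula for chordal distance gives, on the unit sphere,
\[
 |f|^2=\prod_{k=1}^3\sqrt{\frac{1+x_k}{1-x_k}} .
\]
The constant is fixed by $|f|^2\sim2/\sigma$ at $P_1$. Extend the integral to all six orderings and drop the terms odd in some $x_k$. Integrating over the azimuth about the $x_3$ axis then gives
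\begin{equation}
 I=\frac1{24}\int_{S^2}\prod_k(1-x_k^2)^{-1/2}
 =\frac\pi6\int_0^{\pi/2}\frac{d\sigma}{\operatorname{AGM}(1,\cos^2\sigma)} .
\end{equation}
Here we used Gauss's integral for the arithmetic-geometric mean. This mean is at least the logarithmic mean \cite{CV} and at most its second arithmetic iterate:
\[
 \frac{\sin^2\sigma}{-2\ln\cos\sigma}\leq\operatorname{AGM}(1,\cos^2\sigma)\leq\cos^4\frac\sigma2 .
\]
The reciprocals of these bounds integrate to $\pi$ and $8/3$, which completes (\ref{eq:gram}).

\subsection{Bound on the regular part}

Let $y=\cos\alpha$ and $y_0=1/\sqrt3$. For $y<y_0$, a function $w\in H^1_D$ vanishes at $\beta=0$. Hence $\int(\d_\beta w)^2d\beta\geq\frac94\int w^2d\beta$ there. It thus suffices to show $\mathcal L\geq\mu$ on $(-1,1)$, where
\[
 \mathcal L=-\d_y(1-y^2)\d_y+\frac{9}{4(1-y^2)}\,\mathbf 1_{y<y_0}.
\]
Take the positive function
\[
 U=\begin{cases}
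 y-y_0+2y_0/\mu,&y>y_0,\\[3pt]
 A\left(\dfrac{1+y}{1-y}\right)^{3/4}\left[y_0-y+\dfrac{3-2y_0}\mu\right],&y<y_0,
 \end{cases}
\]
with $A$ chosen for continuity. The logarithmic derivatives at $y_0$ are $\mu/(2y_0)$ and $9/4-\mu/(3-2y_0)$. They agree for $\mu=3\sqrt3/2-1$. Direct differentiation shows that $(\mathcal L-\mu)U$ is a positive multiple of $(2-\mu)|y-y_0|$ on both sides. So $U$ is a positive supersolution, and the ground-state representation with $U$ gives (\ref{eq:mu}).

\section{Details of the trimer spectrum}\label{app:spectrum}

We use convergence of quadratic forms in the sense of Mosco \cite{Mosco} and a three-annulus argument of the kind introduced by Simon \cite{Simon}. The versions needed here are proved below. A {\em shell} is a region $r<R<r'$ of $\W$ with $0<r<r'<\infty$.

\subsection{Zero-range limit}

Let $H^L$ be the three-body operator with coupling $g_L$. It is unitarily equivalent to $L^2H_3$, and its form is
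\[
 Q_L[\psi]=\int_\W|\nabla\psi|^2+\int_{\d\W}g_L(X)\,\psi^2,
\]
where $X$ refers to the pair that meets on the given face.

Choose smooth functions $J_0,J_1,J_2$ of the direction with $\sum J_a^2=1$. For $a=1,2$, let $J_a=1$ near the ray through $P_a$, and let its support be a narrow cone that meets only one face. Then
\begin{equation}\label{eq:ims}
 Q_L[\psi]=\sum_aQ_L[J_a\psi]-\sum_a\|\psi\nabla J_a\|^2 .
\end{equation}
In each narrow cone only one pair interacts. For $h$ supported there, (\ref{eq:gsr}) gives
\begin{equation}\label{eq:near}
 Q_L[h]=\int(\phi^L)^2\left|\nabla(h/\phi^L)\right|^2\geq0 .
\end{equation}

Next let $h$ be supported in $R\geq r$ and outside fixed cones around both rays. On the faces, its support has $|X|\geq R/C$. For large $Lr$, we have $g_L\geq L/2d$ where $X<0$ and $|g_L|\leq C(Lr)^{-\epsilon}/R$ where $X>0$. The trace inequality on $\Sigma$ gives
\begin{equation}\label{eq:far}
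 \left|Q_L[h]-\|\nabla h\|^2-\int_{\d\W,\,X<0}g_Lh^2\right|
 \leq C(Lr)^{-\epsilon}\left(\|\nabla h\|^2+\|h/R\|^2\right).
\end{equation}
Together, these estimates imply
\begin{equation}\label{eq:lower}
 Q_L[\psi]\geq-C\|\psi/R\|^2\qquad\text{if $\psi$ is supported in $R\geq r$ and $Lr$ is large.}
\end{equation}

For functions supported in a shell, define $Q_\infty$ by (\ref{eq:ims}) with two replacements. In (\ref{eq:near}) use $\phi_0$ instead of $\phi^L$. For $J_0\psi$ use $\|\nabla(J_0\psi)\|^2$, with $J_0\psi=0$ on the faces where $X<0$. With $t=\ln R$ and $u=R^{1/2}\psi$, Appendix~\ref{app:form} shows that
\begin{equation}\label{eq:Qinf}
 Q_\infty[\psi]=\int dt\left(\|\d_tu\|^2+q[u]+\tfrac14\|u\|^2\right).
\end{equation}
We write $H^\infty$ for the associated differential expression. Its weak solutions are found by projecting on $\Phi_j$ and solving (\ref{eq:radial}). The following three statements hold as $L\to\infty$ along any sequence.

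\medskip\noindent
(i) {\em If the $\psi_L$ are supported in a fixed shell, with $\|\psi_L\|$ and $Q_L[\psi_L]$ bounded, then a subsequence converges in $L^2$. Along it, the limit obeys $Q_\infty[\psi]\leq\liminf Q_L[\psi_L]$.}

By (\ref{eq:ims})--(\ref{eq:far}), each $Q_L[J_a\psi_L]$ is bounded. Cutting off near the rays and using (\ref{eq:far}) bounds $\psi_L$ in $H^1$ outside any tube around them. It also forces the limit to vanish on the faces where $X<0$.

To control the tubes, put $F=J_a\psi_L/\phi^L$ and use polar coordinates $(\rho,\theta)$ centered at $\zeta=-id/L$. By (\ref{eq:phiL}), the measure $(\phi^L)^2dX\,dY$ is comparable to $\cos^2(\theta/2)\,d\rho\,d\theta$. Outward radial lines stay in $Y>0$ and $F$ has bounded support, so $F^2\leq C\int(\d_\rho F)^2d\rho$ on each line. Hence
\[
 \int_{\rho<\delta}(J_a\psi_L)^2\leq C\delta\,Q_L[J_a\psi_L].
\]
This proves compactness. The inequality follows from weak lower semicontinuity, applied to (\ref{eq:far}) and, on compact subsets of $Y>0$, to (\ref{eq:near}).

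\medskip\noindent
(ii) {\em Each $h$ in the domain of $Q_\infty$ is the $L^2$ limit of functions $h_L$, supported in a slightly larger shell, with $Q_L[h_L]\to Q_\infty[h]$. For any such $h_L$, and any convergent sequence as in (i),}
\begin{equation}\label{eq:bilinear}
 Q_L(\psi_L,h_L)\to Q_\infty(\psi,h).
\end{equation}

To prove (\ref{eq:bilinear}), apply (i) to $\psi_L+\tau h_L$. The $\tau^2$ terms cancel in the limit. Divide by $|\tau|$ and let $\tau\to\pm\infty$.

By (\ref{eq:bilinear}), approximating sequences can be added, so it suffices to treat each $J_a^2h$. For $a=0$ the constant sequence works, by (\ref{eq:far}). For $a=1,2$, write $J_a^2h=\phi_0F$ and take $\phi^L(\zeta)F(\zeta+id/L)$, leaving the third coordinate unchanged. By (\ref{eq:near}), its energy is
\[
 \int_{Y>d/L}\phi^L(\zeta-id/L)^2\,|\nabla F|^2 .
\]
This tends to $\int\phi_0^2|\nabla F|^2$ by (\ref{eq:phiL}) and dominated convergence. Convergence in $L^2$ follows from the same bounds and the continuity of translations.

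\medskip\noindent
(iii) {\em Suppose $(H^L-E_L)\psi_L=\xi$ in a shell $S$, with $E_L\to E$, $\xi\in L^2(S)$, and $\psi_L$ bounded in $L^2(S)$. Then a subsequence converges, weakly in $S$ and strongly in every smaller shell, to a solution of $(H^\infty-E)\psi=\xi$.}

For a radial cutoff $\omega$ supported in $S$,
\begin{equation}\label{eq:cutoff}
 Q_L[\omega\psi_L]=\langle\omega^2\psi_L,E_L\psi_L+\xi\rangle+\|\psi_L\nabla\omega\|^2 .
\end{equation}
The right side is bounded, so (i) applies. Testing the equation against $h_L$ and using (\ref{eq:bilinear}) gives the claim.

\subsection{Existence of the tower}

Equation (\ref{eq:lower}) with $L=1$ and $r\to\infty$ shows, by Persson's criterion, that $H_3$ has no negative essential spectrum. Wave packets far from the faces show that $[0,\infty)$ belongs to the spectrum.

Take $h=R^{-1/2}\omega(t)\Phi_1$ with $\omega$ smooth, compactly supported and so wide that
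\[
 Q_\infty[h]=\int(\omega'^2-s^2\omega^2)\,dt<0 .
\]
By (ii), $Q_L[h_L]<0$ for all large $L$. Widely separated values of $L$ give infinitely many trial functions for $H_3$ with disjoint supports and negative energy. So $H_3$ has infinitely many eigenvalues $E_n=-\kappa_n^2$, and $\kappa_n\to0$. Let $\psi_n$ be corresponding orthonormal real eigenfunctions.

\subsection{Size of the trimers}

We show that $\psi_n$ lives on the scale $1/\kappa_n$. Apply (\ref{eq:cutoff}) and (\ref{eq:lower}) with a cutoff that rises from $0$ to $1$ between $R=A/2\kappa_n$ and $A/\kappa_n$. For large $A$ this gives
\begin{equation}\label{eq:outer}
 \int_{R>A/\kappa_n}\psi_n^2\leq C/A^2 .
\end{equation}

For short distances, fix $\nu$ with $1<\nu<\nu_2$, which is possible by (\ref{eq:bounds}). Let $T$ be a large multiple of $\pi/s$, and let $m_k$ be the $L^2$ norm of $\psi/R$ in the shell $e^{kT}<R<e^{(k+1)T}$. A solution of $H^\infty\psi=0$ in three successive shells obeys
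\begin{equation}\label{eq:three}
 m_k^2\leq\tfrac14\left(e^{-2\nu T}m_{k-1}^2+e^{T}m_{k+1}^2\right).
\end{equation}
It suffices to check this in each channel. For $j=1$ the three norms are equal. For $j\geq2$, the identity $u_j(t+T)+u_j(t-T)=2\cosh(\nu_jT)\,u_j(t)$ gives $m_k^2\leq2e^{-2\nu_2T}(m_{k-1}^2+m_{k+1}^2)$. Both imply (\ref{eq:three}) for large $T$.

There are $k_0$ and $\delta_0>0$ such that every $\psi_n$ obeys (\ref{eq:three}), with $\frac13$ in place of $\frac14$, whenever $k>k_0$ and $\kappa_ne^{kT}\leq\delta_0$. Otherwise, take a sequence of violations with $k\to\infty$ and $\kappa_ne^{kT}\to0$. Rescale each by $L=e^{kT}$ and normalize it to $m_k=1$. The neighboring norms are then bounded. By (iii), a subsequence converges to a solution of $H^\infty\psi=0$, strongly in the middle shell and weakly in the other two. The limit violates (\ref{eq:three}), a contradiction.

For large $n$, let $k_1$ be the first index with $\kappa_ne^{k_1T}>\delta_0$. We claim that
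\begin{equation}
 m_k\leq\bar m_k\equiv m_{k_0}e^{-\nu T(k-k_0)}+m_{k_1}e^{T(k_1-k)/2}\qquad(k_0\leq k\leq k_1).
\end{equation}
Both $e^{-\nu T}\bar m_{k-1}$ and $e^{T/2}\bar m_{k+1}$ are at most $\bar m_k$. The three-shell inequality therefore excludes a positive interior maximum of $m_k/\bar m_k$, which proves the claim.

The probability in the $k$th shell is at most $e^{2(k+1)T}m_k^2$, and $m_{k_1}\leq e^{-k_1T}$. Summing over $k$ and using $\nu>1$, we obtain for $\delta\leq\delta_0$
\begin{equation}\label{eq:inner}
 \int_{R<\delta/\kappa_n}\psi_n^2\leq C\int_{R<e^{(k_0+1)T}}\psi_n^2+C\delta .
\end{equation}
The $\psi_n$ are orthonormal and bounded in $H^1$. By Rellich's theorem, the integral on the right tends to zero.

Let $\tilde\psi_n$ be $\psi_n$ rescaled by $L_n=1/\kappa_n$ and normalized. By (iii), (\ref{eq:outer}) and (\ref{eq:inner}), every subsequence has a further subsequence converging in $L^2(\W)$. The limit is a normalized solution of $(H^\infty+1)\psi=0$, and hence equals $\pm\K_1/\|\K_1\|$. After a choice of signs,
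\begin{equation}\label{eq:conv}
 \tilde\psi_n\to\K_1/\|\K_1\|\quad\text{in }L^2(\W).
\end{equation}

\subsection{Ratio of successive energies}

Suppose $\kappa_{n+1}/\kappa_n\to\kappa\in(0,1]$ along a subsequence. Since $\psi_n$ and $\psi_{n+1}$ are orthogonal, (\ref{eq:conv}) gives $\langle\K_1,\K_\kappa\rangle=0$. By (\ref{eq:overlap}), $\kappa=\lambda^{-j}$ with an integer $j\geq1$ and $\lambda=e^{\pi/s}$. Hence
\[
 \limsup_{n\to\infty}\kappa_{n+1}/\kappa_n\leq1/\lambda .
\]

It remains to show that no level is skipped. Put $\kappa=1/\lambda$. We claim that the distance from $-\kappa^2$ to the spectrum of $H^{L_n}$ tends to zero. If not, the functions
\[
 w_n=(H^{L_n}+\kappa^2)^{-1}\K_\kappa
\]
are bounded in $L^2$ along a subsequence. By (iii), a weak limit $w\in L^2$ solves $(H^\infty+\kappa^2)w=\K_\kappa$. The normalizable solutions of this equation are
\[
 w=-\frac{\d\K_\kappa}{\d(\kappa^2)}+c\,\K_\kappa .
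\]
The overlap (\ref{eq:overlap}) has a simple zero at $\kappa=1/\lambda$, so $\langle\K_1,w\rangle\neq0$.

On the other hand, $H^{L_n}\tilde\psi_n=-\tilde\psi_n$ implies
\[
 (\kappa^2-1)\langle\tilde\psi_n,w_n\rangle=\langle\tilde\psi_n,\K_\kappa\rangle .
\]
By (\ref{eq:conv}) and (\ref{eq:overlap}), the limit of this identity is $\langle\K_1,w\rangle=0$. This contradiction proves the claim.

There are therefore indices $n'>n$ with $\kappa_{n'}/\kappa_n\to1/\lambda$. Since $\kappa_{n+1}\geq\kappa_{n'}$, we have $\liminf\kappa_{n+1}/\kappa_n\geq1/\lambda$. This completes the proof of the theorem.

\end{document}
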